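\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mol}{\mathscr{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}

\title{Finitely renormalizable polynomials with core entropy zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luo and Park proved that a post-critically finite polynomial has core entropy zero exactly when it lies in the main molecule, and Gao and Zeng extended this description of the molecule to geometrically finite polynomials. We prove the same equivalence, in every degree, for all finitely renormalizable polynomials with connected Julia set and no irrationally indifferent cycle. Recurrent critical points and parabolic cycles are allowed. We also allow irrationally indifferent cycles, for a residual set of rotation numbers.
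\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The core entropy of a post-critically finite polynomial, introduced by W.~Thurston, is the topological entropy of its action on the Hubbard tree. A general polynomial $f$ of degree $d$ has no Hubbard tree, but the invariant still makes sense. Let $\mathscr B(f)$ be the set of angles of external rays that land at the same point as another ray, and put
$$
h(f):=\log d\cdot \dim_H \mathscr B(f).
$$
This agrees with Thurston's definition when $f$ is post-critically finite (see \cite{GT}), and Gao \cite{Gao} has shown that $h$ is continuous on the space of all polynomials of degree $d$.

Luo and Park \cite{LP} proved that a post-critically finite polynomial has core entropy zero if and only if it lies in the main molecule. Gao and Zeng \cite{GZ} then determined the geometrically finite members of the molecule. Both results require every critical orbit in the Julia set to be finite. In this paper we remove that requirement for finitely renormalizable polynomials (\S\ref{sec:char}), and we reach a class of polynomials with irrationally indifferent cycles (\S\ref{sec:irr}).

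\subsection{Characterizations beyond finite critical orbits}\label{sec:char}
Let $\mathcal P_d$ be the space of monic centered polynomials of degree $d\ge2$, and let $\mathcal C_d\subset\mathcal P_d$ be the connectedness locus. The \emph{relative hyperbolic component} of a post-critically finite polynomial consists of the polynomials quasiconformally conjugate to it near the Julia set, preserving the ray of angle $0$. As in \cite{LP}, the \emph{main molecule} $\Mol_d$ is the closure of the union of those components that are joined to the component of $z^d$ by a finite chain of components with intersecting boundaries. By \cite{GZ}, hyperbolic components alone give the same set.

A \emph{cut point} of $f\in\mathcal C_d$ is a point at which at least two external rays land. It is a \emph{periodic cut point} if these rays are periodic.

We call $f$ \emph{infinitely renormalizable} if, for every $k$, some iterate of $f$ has a polynomial-like restriction of degree at least two whose filled Julia set $Y$ is connected and has $Y,f(Y),\dots,f^k(Y)$ pairwise disjoint. Otherwise $f$ is \emph{finitely renormalizable}. We call $f\in\mathcal C_d$ \emph{tame} if it is finitely renormalizable and has no irrationally indifferent cycle.

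\begin{theorem}\label{thm:A}
For a tame polynomial $f\in\mathcal C_d$, the following are equivalent.
\begin{enumerate}
\item $h(f)=0$.
\item $f\in\Mol_d$.
\item $f$ has only finitely many periodic cut points.
\item $f$ has at most countably many cut points.
\end{enumerate}
\end{theorem}

\begin{rmk}
Geometrically finite polynomials in $\mathcal C_d$ are tame. So Theorem \ref{thm:A} contains the equivalence of (1) and (2) proved in \cite{LP}, and the description of $\Mol_d$ in \cite{GZ}. The new cases occur for $d\ge3$. There a polynomial of core entropy zero may have several critical points with infinite, possibly recurrent, orbits. They can lie on boundaries of Fatou components or at the ends of infinite chains of Fatou components.
\end{rmk}

The main step is an approximation which creates no new periodic cut points.

\begin{theorem}\label{thm:B}
Let $f$ be tame with finitely many periodic cut points. Then $f$ is a limit of geometrically finite polynomials $g\in\mathcal C_d$ such that any two periodic rays which land together for $g$ also land together for $f$.
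\end{theorem}

\subsection{Irrationally indifferent cycles}\label{sec:irr}
If $f$ has exactly $k\ge 1$ irrationally indifferent cycles, let $\theta(f)\in\R^k/\Z^k$ be the vector of their rotation numbers, in any order.

\begin{theorem}\label{thm:C}
For each $d$ there is a sequence $\epsilon_q>0$ with the following property. Let $f\in\mathcal C_d$ be finitely renormalizable with exactly $k\ge1$ irrationally indifferent cycles, and suppose that
\begin{equation}\label{eq:liouville}
\dist\big(\theta(f),\tfrac1q\Z^k\big)<\epsilon_q\qquad\text{for infinitely many }q.
\end{equation}
Then conditions (1), (2) and (3) of Theorem \ref{thm:A} are equivalent.
\end{theorem}

The vectors satisfying \eqref{eq:liouville} form a dense $G_\delta$ subset of the torus. The sequence $\epsilon_q$ comes from a compactness argument and is not explicit.

\subsection{Techniques and strategies in the proofs}
In \S\ref{sec:puzzle} we construct puzzles. In \S\ref{sec:many} we show that each of (1), (2) and (4) implies (3), for every finitely renormalizable polynomial. The reason is that infinitely many periodic cut points force some periodic ray pair to be accumulated by its own preimages.

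For the converse, the difficulty is that continuity only makes the entropy of nearby polynomials small, while we need it to vanish. In \S\ref{sec:few} we show that the critical values with infinite orbit which come last on their orbits are endpoints of the Julia set. We cut them off by small sectors whose boundaries never return to the sectors. The construction goes by descending induction on a Cantor--Bendixson rank.

In \S\ref{sec:perturb} we move all these critical values at once to preperiodic points on the boundaries of their sectors. Rigidity confines the relevant parameters to a small compact set, and the maximum principle produces the required parameter in it. The post-critical set of the new polynomial avoids the sectors, so no periodic cut point is created. Finally, Theorem \ref{thm:C} is deduced in \S\ref{sec:proofs} from the parabolic case of Theorem \ref{thm:A} and the Pommerenke--Levin--Yoccoz inequality.

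\subsection{Notes and discussions}
The use of Cantor--Bendixson ranks in this subject, and of strips between ray pairs to make positive entropy persist, is taken from \cite{LP}. Strip systems for arbitrary polynomials are developed in \cite{Gao}. The pigeonhole argument in Lemma \ref{lem:thin} is close to one in \cite[\S2]{GZ}.

Local connectivity and rigidity of finitely renormalizable polynomials with only hyperbolic cycles are due to Kozlovski and van Strien \cite{KvS}. Parabolic cycles are treated by Cao, Wang and Yin \cite{CWY} for maps on the boundary of the main hyperbolic component, and recently by N.~Gao and Peng \cite{GP} for all tame polynomials. Theorem \ref{thm:shrink} and Proposition \ref{prop:rigid} are results of this kind and are not claimed as new. We derive them, in the form needed here, from the theory of box mappings \cite{KvS,CDKvS}.

Cutting off critical values imitates the stunted sawtooth maps of real dynamics \cite{MT}. For real analogues of Theorem \ref{thm:B}, see \cite{CT}. Our use of the maximum principle is in the spirit of the description of the Shilov boundary of $\mathcal C_d$ in \cite{DF}.

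\subsection{Open questions}
The statement one would like has no hypothesis on $f$.

\begin{question}
Is $\Mol_d=\{f\in\mathcal C_d: h(f)=0\}$?
\end{question}

We do not settle this. Theorems \ref{thm:A} and \ref{thm:C} show that a counterexample must be infinitely renormalizable, or have irrationally indifferent cycles whose rotation vector lies in a fixed meager set. Already for $d=2$, a positive answer would exclude non-hyperbolic components of the interior of the Mandelbrot set at all infinitely renormalizable parameters of entropy zero. To our knowledge this is an open case of the density of hyperbolicity.

\section{Puzzles and their fibers}\label{sec:puzzle}
In this section we bound the periods of non-degenerate fibers (Proposition \ref{prop:period}), and we show that puzzle pieces of a tame polynomial shrink (Theorem \ref{thm:shrink}). We write $\J_f$ and $\K_f$ for the Julia set and the filled Julia set. A plane continuum is \emph{full} if its complement is connected.

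\subsection{Preliminaries}
We use the following two results.

\begin{theorem}[{\cite[Chapter 7, in particular Theorem 7.5.2]{BFMOT}}]\label{thm:fix}
Let $g$ be a polynomial with connected Julia set and let $Y\subset\K_g$ be a full continuum with $g(Y)\subset Y$. Then $Y$ contains a fixed point. If $Y\subset\J_g$ and $Y$ is not a point, then $Y$ contains a Cremer fixed point, or a repelling or parabolic fixed point at which no fixed ray lands.
\end{theorem}

\begin{theorem}[{\cite[Theorem B]{BOPT}}]\label{thm:pl}
Let $g$ be a polynomial and let $Y$ be a full continuum which is a component of $g^{-1}(Y)$. If $Y$ contains a critical point and no attracting or parabolic periodic point, then $Y$ is the filled Julia set of a polynomial-like restriction of $g$.
\end{theorem}

We also use the stability of rays. If a rational ray lands at a point that maps to a repelling cycle without meeting a critical point, then for nearby polynomials the ray lands at the continuation of that point \cite[Appendix B]{GM}. The same holds at a parabolic periodic point, within a family in which its multiplier and multiplicity are constant (see \cite[\S3.1]{GZ}).

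\subsection{Graphs, pieces and fibers}
Let $f\in\mathcal C_d$, and let $X\subset\J_f$ be a finite forward invariant set whose cycles are repelling or parabolic. The \emph{external graph} of $X$ is the union of $X$, of all external rays landing in $X$, and of the set of points of potential at least $1$.

Suppose that $f$ has no irrationally indifferent cycle. Then the bounded Fatou components are Jordan domains \cite{RY}, and the return map to the boundary of a periodic one is conjugate to some $z\mapsto z^k$, $k\ge 2$, on the circle. In each periodic component choose a closed disk, which is an iterated preimage of a small attracting disk or of an attracting petal. We take this family forward invariant, and so large that the interiors contain all post-critical points lying in periodic components.

In the parabolic case the disk touches the boundary of its component at finitely many preimages of the parabolic point. In the attracting case $f$ is conjugate outside the disks to power maps of round annuli, and we attach to the disks a periodic cycle of radii, with their landing points. After pulling back inside the periodic components, the set obtained in each component touches the boundary in at least two points. A \emph{full graph} is the union of these sets with an external graph whose set $X$ contains the points of contact.

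The points where the iterated preimages of these sets touch the boundaries of their components are called \emph{corners}. They are dense in the boundary of every bounded Fatou component.

Let $\Gamma_0$ be an external or a full graph, and put $\Gamma_n=f^{-n}(\Gamma_0)$. The components of $\C\setminus\Gamma_n$ are the \emph{pieces} of depth $n$. The set $\Gamma_n$ is connected, and apart from external rays that end freely no point disconnects it. So a piece is a Jordan domain, possibly slit along external rays.

A \emph{nest} is a decreasing sequence of pieces $P_0\supset P_1\supset\cdots$, one of each depth, and its \emph{fiber} is $\bigcap\overline{P_n}$. The map $f$ acts on nests and maps fibers onto fibers. The period of a fiber means that of its nest. Fibers are full continua in $\K_f$, and they lie in $\J_f$ if the graph is full. A fiber contained in $\J_f$ meets the boundary of a bounded Fatou component in at most one point.

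For large $n$, the graph $\Gamma_n$ divides a neighborhood of a point $x\in X$ into finitely many \emph{wedges}. A nest whose fiber contains $x$ occupies exactly one wedge, and is determined by it. This has three consequences.
\begin{itemize}
\item[(P1)] A fiber that meets some $\Gamma_n$ is preperiodic.
\item[(P2)] If a fiber contains a periodic point $x\in X$, then its period divides the period of the rays landing at $x$.
\item[(P3)] If $f^p$ fixes a nest and a point $x\in X$ of its fiber, then $f^p$ fixes the rays landing at $x$.
\end{itemize}

\begin{prop}\label{prop:period}
Let $f\in\mathcal C_d$ be finitely renormalizable. There is a number $q$, independent of the graph, such that every periodic fiber which is not a point has period at most $q$.
\end{prop}
\begin{proof}
Choose $k$ for which the condition defining infinite renormalizability fails. Enlarge $k$ so that it is at least the period of every non-repelling cycle, and of every cycle on which a critical point lands. Let $q\ge k$ bound the periods of the rays landing at points of period at most $k$. By (P2), such points lie only in fibers of period at most $q$.

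Suppose that a non-degenerate fiber $\Phi$ has period $p>q$. Then the cycle of $\Phi$ contains no point of period at most $k$. So it contains no non-repelling periodic point and no preperiodic critical point. It also lies in $\J_f$, since a fiber that meets a Fatou component contains its closure.

Suppose that $\Phi\cap f^i(\Phi)\neq\emptyset$ with $1\le i\le k$. Then $\bigcup_t f^{it}(\Phi)$ is an $f^i$-invariant continuum in $\J_f$. It is a finite union of fibers, so it contains the boundary of no bounded Fatou component, and is therefore full. By Theorem \ref{thm:fix} it contains a fixed point of $f^i$, which is impossible. As $\Phi$ is periodic, it follows that $\Phi,\dots,f^k(\Phi)$ are pairwise disjoint.

The set $f^{-p}(\Phi)$ is a finite union of fibers. If another of them met $\Phi$ at $z$, then $z$ would lie on some $\Gamma_n$, and $f^p$ would send two wedges at $z$ to the same wedge. Then $z$ would be a preperiodic critical point of $f^p$. So $\Phi$ is a component of $f^{-p}(\Phi)$. By Theorem \ref{thm:pl} and the choice of $k$, it contains no critical point of $f^p$.

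Hence $f^p:P_{n+p}\to P_n$ is conformal for a deep piece $P_n$ of the nest. Let $\psi$ be its inverse. Theorem \ref{thm:fix} gives a repelling fixed point $x\in\Phi$ of $f^p$ at which no fixed ray lands. By (P3) we have $x\in P_n$, so $\psi^t\to x$ locally uniformly on $P_n$. The finite set $\Phi\cap\partial P_n$ is forward invariant under $f^p$. If it were non-empty, it would contain a repelling periodic point, and this point would attract an open subset of $P_n$ under an iterate of $\psi$. So $\Phi\subset P_n$, and $\Phi=\psi^t(\Phi)$ is the point $x$. This is a contradiction.
\end{proof}

\subsection{The puzzle of a tame polynomial}\label{sec:tamepuzzle}
Let $f$ be tame. Fix a full graph for which $X$ contains all points of $\J_f$ of period at most $q$, and all preperiodic critical points in $\J_f$.

\begin{theorem}\label{thm:shrink}
The maximal diameter of the pieces of depth $n$ tends to zero. In particular, $\J_f$ is locally connected.
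\end{theorem}

A non-degenerate periodic fiber would have period $p\le q$. By Theorem \ref{thm:fix} it would contain a fixed point of $f^p$ violating (P3). So \emph{every preperiodic fiber is a point}. The other fibers are called \emph{wandering}. By (P1) they avoid every $\Gamma_n$. A critical point is \emph{wandering} if it lies in $\J_f$ and has an infinite orbit. The orbits of all other critical points lie in some $\Gamma_n$.

The fibers that meet $\Gamma_0$ are the points of $X$. So for large $n_0$ the closed pieces of depth $n_0$ that meet $\Gamma_0$ lie in a small neighborhood of $X$. Fix such an $n_0$, and let $Q$ be the union of the other closed pieces of depth $n_0$. An orbit in $\J_f$ that stays near $X$ must land on $X$. Hence every wandering fiber visits $Q$ infinitely often.

\begin{lem}\label{lem:nice}
Let $\Phi_1,\dots,\Phi_m$ be distinct wandering fibers. There are arbitrarily deep pieces $P_j\supset\Phi_j$ with disjoint closures such that
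$$
f^i(\partial P_j)\cap\overline{P_k}=\emptyset\qquad\text{for all } i\ge1\text{ and all } j,k.
$$
\end{lem}
\begin{proof}
Number the fibers so that $f^i(\Phi_j)=\Phi_k$ with $i\ge1$ implies $j<k$. Let $\nu(z)$ be the number of times $t\ge0$ with $f^t(z)\in Q$. Then $\nu\circ f\le\nu$. For large $r$ put $r_j=r+3n_0j$. Let $t_j$ be the time of the $r_j$-th visit of $\Phi_j$ to $Q$, and let $P_j\supset\Phi_j$ be the piece of depth $t_j+n_0$. Then $\nu\ge r_j$ on $\overline{P_j}$.

Let $z\in\partial P_j$. From time $t_j+n_0$ on, its orbit lies in $\Gamma_0$ and misses $Q$. Up to time $t_j-n_0$ it misses $\Gamma_{n_0}$, because $f^{t_j}(z)\notin\Gamma_0$. So up to that time it visits $Q$ exactly when $\Phi_j$ does. Therefore
\begin{equation}\label{eq:nu}
\nu(f^i(z))\le r_j+2n_0-\#\{t<i: f^t(\Phi_j)\subset Q\}\qquad (i\le t_j).
\end{equation}
Choose $i_0$, independent of $r$, such that each $\Phi_j$ visits $Q$ at least $3n_0(m+1)$ times before time $i_0$. For $i\ge i_0$ and large $r$ we get $\nu(f^i(z))<r$, so $f^i(z)\notin\overline{P_k}$.

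Now let $1\le i<i_0$. If $f^i(\Phi_j)=\Phi_k$, then \eqref{eq:nu} gives $\nu(f^i(z))\le r_j+2n_0<r_k$. Otherwise $f^i(\Phi_j)$ and $\Phi_k$ are disjoint, and so are $f^i(\overline{P_j})$ and $\overline{P_k}$ for large $r$.
\end{proof}

\subsection*{Box mappings}
We refer to \cite{CDKvS} for complex box mappings $F:\U\to\V$ and their puzzles, and write $K(F)$ for the non-escaping set. Our box mappings will have the following two properties, which make them dynamically natural in the sense of that paper.
\begin{itemize}
\item[(B1)] The components of $\U$ are compactly contained in $\V$, with a uniform lower bound on the moduli of the resulting annuli.
\item[(B2)] The points of $K(F)$ whose orbits avoid some puzzle neighborhood of the critical set form a set of measure zero.
\end{itemize}

\begin{theorem}[{\cite{KvS}, \cite[Theorem 6.1]{CDKvS}}]\label{thm:box}
Let $F:\U\to\V$ be a non-renormalizable box mapping which satisfies (B1) and (B2) and is a first return map of a polynomial.
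\begin{enumerate}
\item Each point of $K(F)$ lies in arbitrarily small puzzle pieces.
\item $K(F)$ carries no invariant line field.
\item Let $\tilde F:\tilde\U\to\tilde\V$ be another such map. Let $H$ be a quasiconformal map with $H(\V)=\tilde\V$ and $H(\U)=\tilde\U$, which conjugates $F$ to $\tilde F$ on the boundary of each component of $\U$. If $F$ and $\tilde F$ are combinatorially equivalent with respect to $H$, then they are conjugate by a quasiconformal map that equals $H$ on $\V\setminus\U$.
\end{enumerate}
\end{theorem}

Combinatorial equivalence means that corresponding critical points have corresponding itineraries through the puzzle pieces of all depths.

Call $z\in\J_f$ \emph{conical} if there are a disk $D$, a compact set $D'\subset D$, and infinitely many $t$ such that $f^t(z)\in D'$ and the pullback of $D$ to $z$ under $f^t$ has bounded degree. The corresponding pullbacks of $D'$ shrink to $z$. By the Koebe and Lebesgue density theorems, the conical points of a polynomial form a set of measure zero.

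\begin{proof}[Proof of Theorem \ref{thm:shrink}]
Apply Lemma \ref{lem:nice} to the fibers of the wandering critical points, and let $\V$ be the union of the resulting pieces with their slits filled in. Take them so deep that $\overline\V$ misses $\Gamma_0$ and the orbits of the other critical points. The first return map $F:\U\to\V$ is a box mapping, and its puzzle pieces are filled pieces of $f$. It is non-renormalizable, because its critical fibers are wandering.

The closure of $\bigcup_{i\ge1}f^i(\partial\V)$ misses $\overline\V$. So each component $V$ of $\V$ has a slightly larger disk neighborhood $\hat V$ whose pullbacks avoid $\partial\V$. The pullback of $\hat V$ along a first return lies in $\V$ and has degree at most $d$. This gives (B1). Pulling back $\hat V$ also shows that the points in (B2) are conical, which gives (B2).

By Theorem \ref{thm:box}(1), a wandering fiber that visits $\V$ infinitely often is a point. Consider one that eventually avoids $\V$. At each of its visits to $Q$, pull back the piece of depth $0$ containing it. The degrees are bounded, since every deep piece containing a critical point lies in $\V$. So the fiber is a single conical point.

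Thus all fibers are points, and the diameters tend to zero by compactness. The impression of a ray lies in a union of at most two fibers, so $\J_f$ is locally connected.
\end{proof}

We fix such a set $\V$, with one critical point in each component. The proof also shows that
\begin{equation}\label{eq:null}
\text{almost every point of $\J_f$ visits $\V$ infinitely often.}
\end{equation}

\section{Infinitely many periodic cut points}\label{sec:many}
This section proves one direction of Theorems \ref{thm:A} and \ref{thm:C}. Irrationally indifferent cycles are allowed.

\begin{theorem}\label{thm:many}
Let $f\in\mathcal C_d$ be finitely renormalizable with infinitely many periodic cut points. Then $f$ has uncountably many cut points, $h(f)>0$, and $f\notin\Mol_d$.
\end{theorem}
\begin{proof}
\emph{Step 1: a piece without large periodic fibers.}
Let $X$ be a finite union of repelling cycles of cut points on which no critical point lands, and use its external graph. By Proposition \ref{prop:period} and Theorem \ref{thm:fix}, each non-degenerate periodic fiber contains a point of period at most $q$. So the number of such fibers has a bound independent of $X$. On the other hand, there are more than $\#X$ pieces of depth $0$. Taking $X$ large, we find a piece $W$ of depth $0$ such that every periodic nest in $W$ has a point as its fiber.

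\emph{Step 2: a ray pair accumulated by its own preimages.}
For $x\in X\cap\partial W$, let $\ell_x$ be the pair of rays bounding $W$ at $x$. Call a ray pair \emph{close to $\ell_x$} if it has one angle in each of two short open arcs that adjoin the two angles of $\ell_x$ on the side of $W$.

The nest $(P_n)$ in $W$ at $x$ is periodic, so it shrinks to $x$. The angles of the rays meeting $P_n$ therefore converge to the two angles of $\ell_x$. So for large $n$ one of the ray pairs bounding $P_n$ is close to $\ell_x$. If $n$ is a multiple of the ray period, then $f^n(P_n)=W$, and this pair is mapped to some $\ell_y$.

Write $x\to y$ if there are iterated preimages of $\ell_y$ arbitrarily close to $\ell_x$. Every $x$ has a successor. The relation is transitive, because $f$ is locally injective at all iterated preimages of $X$. Hence $x\to x$ for some $x$.

\emph{Step 3: two inverse branches.}
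Let $\psi$ be the local inverse at $x$ of an iterate of $f$ fixing $\ell_x$. Let $\chi$ be an inverse branch near $x$ which sends $\ell_x$ to a pair close to $\ell_x$, inside the domain of linearization. Let $T$ be the strip between $\ell_x$ and a much closer preimage pair, truncated by a low equipotential. It lies in a deep piece $P_n$, so $\psi$ and $\chi$ are univalent near $\overline T$. Its angles form two arcs $A$ and $A'$.

For two suitable large values of $a$, the maps $\psi^a\circ\chi$ send $\overline T$ onto disjoint compact subsets of $T$. Each of the two maps sends one of the arcs $A,A'$ affinely into $A$, and the other into $A'$. By the Schwarz lemma, an infinite word in the two maps defines nested strips that shrink to a point. It also defines one angle in $A$ and one in $A'$, and both rays land at that point. So there are uncountably many cut points, and $\mathscr B(f)$ contains a self-similar Cantor set. Thus $h(f)>0$.

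The finitely many ray pairs bounding $T$ and its two images are stable, and so are the inverse branches. Hence $h(g)>0$ for all $g\in\mathcal C_d$ near $f$. But $h$ is constant on each relative hyperbolic component, and by \cite[Theorem 1.1]{LP} it vanishes on the components defining $\Mol_d$. So $f\notin\Mol_d$.
\end{proof}

\section{Finitely many periodic cut points}\label{sec:few}
In this section and the next, $f$ is tame and has finitely many periodic cut points. We use the puzzle of \S\ref{sec:tamepuzzle}, with these points included in $X$. We will prove two results.

\begin{theorem}\label{thm:count}
Every cut point of $f$ is preperiodic or is mapped to a critical point by some $f^i$, $i\geq 0$. Only finitely many rays land at it. In particular, $\mathscr B(f)$ is countable.
\end{theorem}

A \emph{free value} is the image $v$ of a wandering critical point such that no $f^i(v)$, $i\ge1$, is a critical value. The orbit of each wandering critical point passes through exactly one free value. Let $v_1,\dots,v_m$ be the free values. By Theorem \ref{thm:count}, they are not cut points.

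A \emph{cut} is a simple curve made of two external rays, landing at distinct corners of a bounded Fatou component $U$, and of an arc in $\overline U\cap\partial\Gamma_n$ joining these corners, for some $n$. A \emph{sector} is a complementary component of a cut.

\begin{theorem}\label{thm:sector}
There are sectors $S_j\ni v_j$, bounded by cuts $\gamma_j$, with $\overline{S_j}\cap\K_f$ arbitrarily small and
\begin{equation}\label{eq:sector}
f^i(\gamma_j)\cap\overline{S_k}=\emptyset\qquad\text{for all } i\ge1\text{ and all } j,k.
\end{equation}
\end{theorem}

\subsection{Arcs and germs}
Choose homeomorphisms from the closed unit disk to the closures of the bounded Fatou components, so that all boundary maps become powers of $z$. Extending $f|_{\J_f}$ by these powers gives a continuous map $\hat f$ of $\K_f$. Each component now has a center and radii.

Any two points of $\K_f$ are joined by a unique \emph{regulated arc} $[x,y]$, that is, an arc which follows radii inside the Fatou components \cite{DH}. All arcs below are regulated. The map $\hat f$ sends each of finitely many subarcs of $[x,y]$ homeomorphically to an arc, and $\hat f([x,y])\supset[\hat f(x),\hat f(y)]$. A point of $\J_f$ is a cut point exactly when it is interior to some arc.

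A \emph{germ} at $x$ is a class of arcs $[x,y]$ which share an initial segment. The map $\hat f$ acts on germs. If $x\in\J_f$, the germs at $x$ correspond to the components of $\K_f\setminus\{x\}$, which we call their \emph{limbs}. The rays landing in a limb form an arc of angles, whose length is the \emph{width} of the germ. If the width is less than $d^{-p}$, then $\hat f^p$ multiplies it by $d^p$.

\begin{lem}\label{lem:outward}
Let $Y\subset\K_f$ be connected, and let $\xi$ be a germ at a point of $\J_f$. Suppose that for some $p\ge 1$ and all $t\ge0$, the germ $\hat f^{pt}\xi$ is based in $\overline Y$ and its limb misses $Y$. Then $\xi$ is preperiodic.
\end{lem}
\begin{proof}
These limbs are open in $\K_f$, so they miss $\overline Y$. None of them contains the base point of another, so any two are equal or disjoint. Only finitely many can have width at least $d^{-p}$, and the orbit of $\xi$ visits these infinitely often.
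\end{proof}

Call an arc \emph{thin} if it contains at most countably many points of $\J_f$, and \emph{thick} otherwise. A germ is thick if all its representatives are. Images of thick germs are thick.

\begin{lem}\label{lem:thin}
Every arc is thin.
\end{lem}
\begin{proof}
Let $\Xi$ be the finite set of thick germs at periodic points of $X$. We claim that every thick arc $I$ contains a germ that is eventually mapped into $\Xi$.

If $I\subset\J_f$, then by Theorem \ref{thm:shrink} its interior contains an iterated preimage of $X$, and the claim follows. Otherwise $I$ contains a non-degenerate maximal thin subarc, and at one end of this subarc there is a thick germ $\xi$ of $I$.

Being joined by a thin arc is an equivalence relation preserved by $\hat f$. The class of our subarc contains a Fatou component. So an iterate maps it into a class $Y$ with $\hat f^p(Y)\subset Y$ for some $p$. The limb of a thick germ based in $Y$ misses $Y$. By Lemma \ref{lem:outward}, $\xi$ is mapped to a periodic germ based in $Y$. The base point has another germ, pointing into $Y$, so it is a periodic cut point. This proves the claim.

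Let $\xi\in\Xi$ be based at $x$. Points of $\J_f$ accumulate at $x$ along $\xi$, and they converge to $x$ under the local inverse of the return map, since $x$ is repelling or parabolic. So $\xi$ has a representative $I_\xi$ such that every representative contains a subarc mapped homeomorphically onto $I_\xi$ by an iterate of $\hat f$. By the claim, every thick arc contains a subarc mapped homeomorphically onto some $I_\xi$.

Suppose that there is a thick arc, so that $\Xi\neq\emptyset$. Write $\xi\to\xi'$ if an iterate maps a subarc of the interior of $I_\xi$ homeomorphically onto $I_{\xi'}$. This relation is transitive, and every germ has a successor. Choose $\xi$ such that each of its successors leads back to it. The interior of $I_\xi$ contains two disjoint thick arcs. Hence it contains two disjoint subarcs that are mapped homeomorphically onto $I_\xi$. This produces infinitely many periodic points of $\hat f$ in the interior of $I_\xi$. All but finitely many of them lie in $\J_f$ and are periodic cut points, a contradiction.
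\end{proof}

\subsection{Ranks}
The \emph{rank} of a germ $[x,y]$ at $x\in\J_f$ is the Cantor--Bendixson rank of the point $x$ in the countable compact set $[x,y]\cap\J_f$, isolated points having rank $0$. Germs at Fatou points have rank $0$. The map $\hat f$ preserves ranks.

For an ordinal $\rho\ge1$, call two points $\rho$-equivalent if every germ contained in the arc joining them has rank less than $\rho$. The $\rho$-\emph{classes} are the non-degenerate classes of this equivalence relation. The $0$-classes are the bounded Fatou components. The following facts are immediate from the definitions and Lemma \ref{lem:thin}.
\begin{itemize}
\item The map $\hat f$ sends $\rho$-classes into $\rho$-classes. Each class contains a Fatou component, so its forward orbit lies in finitely many classes.
\item A germ of rank $\rho$ at $x\in\J_f$ has a representative $[x,y]$ such that $(x,y]$ lies in a $\rho$-class not containing $x$. We say that the germ \emph{enters} this class.
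\item If $x\in\J_f$ is not a cut point and lies in the closure of a $\rho$-class, then the unique germ at $x$ has rank at most $\rho$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $x$ be a cut point whose orbit contains no critical point, and let $\xi\neq\xi'$ be germs at $x$. Their images stay distinct. After replacing $x$ by an iterate, $\xi$ enters a class $Y$ with $\hat f^p(Y)\subset Y$. For every $t$, the class $Y$ lies in the limb of $\hat f^{pt}\xi$, so it misses the limb of $\hat f^{pt}\xi'$. By Lemma \ref{lem:outward}, $x$ is preperiodic.

It follows that every point of $\J_f$ is eventually mapped to a periodic point or to a point that is not a cut point. So finitely many rays land at it.
\end{proof}

By Theorem \ref{thm:count}, each germ at a cut point is mapped to one of the finitely many germs at periodic cut points or at critical points in $\J_f$. So only finitely many ranks occur at cut points. Every ordinal below the rank of a germ occurs at a cut point. Hence \emph{all ranks are finite}.

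\subsection{Construction of the sectors}
\begin{proof}[Proof of Theorem \ref{thm:sector}]
An external ray that meets $\overline{S_k}$ lands in it. So it suffices to check \eqref{eq:sector} for the part $\gamma_j\cap\K_f$ of the cut. Let $\rho_j$ be the rank of the unique germ at $v_j$, and let $Y_j$ be the $\rho_j$-class that it enters. We will take $\gamma_j\cap\K_f\subset\overline{Y_j}$.

\emph{Different ranks.} We construct the sectors in order of decreasing rank. Let $\rho_j<\rho_k$. The forward orbit of $\overline{Y_j}$ lies in the closures of finitely many $\rho_j$-classes, and these do not contain $v_k$. So the orbit of $\gamma_j$ will miss $\overline{S_k}$ if $S_k$ is small. Once $\gamma_k$ is chosen, its forward orbit lies in some $\Gamma_n$, which does not contain $v_j$. So it will miss $\overline{S_j}$ if $S_j$ is small. It remains to construct arbitrarily small sectors for the free values of one rank $\rho$. From now on $j$ and $k$ refer to these values.

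\emph{Rank $\rho=0$.} Here $Y_j$ is a Fatou component with $v_j\in\partial Y_j$. Take deep pieces $P_j\ni v_j$ from Lemma \ref{lem:nice}, and let $n_j$ be their depths. The component $\Lambda_j$ of $\overline{Y_j}\setminus\Gamma_{n_j}$ containing $v_j$ lies in $P_j$. It is cut off by an arc of $\partial P_j$ joining two consecutive corners. Complete this arc to a cut $\gamma_j$, using the rays adjacent to $\Lambda_j$, and let $S_j$ be the side containing $v_j$.

The set $\overline{S_j}\cap\K_f$ consists of $\overline{\Lambda_j}$ and of limbs attached to it. It shrinks to $v_j$ as $n_j\to\infty$, because $v_j$ is not a cut point. For the same reason, $v_k$ is on the boundary of no bounded Fatou component other than $Y_k$. The orbit of $\gamma_j\cap\K_f$ lies in a fixed finite union of closed Fatou components. So for small $S_k$ it can meet $\overline{S_k}$ only in $\overline{\Lambda_k}\subset\overline{P_k}$. Lemma \ref{lem:nice} excludes this.

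\emph{Rank $\rho\ge1$.} For $\rho$-equivalent points $x,y$, let $L(x,y)$ be the number of germs of rank $\rho-1$ that are based in $\J_f$ and contained in $[x,y]$. It is finite by compactness. For other pairs put $L(x,y)=\infty$. The function $L$ is additive along arcs, and $L(\hat f(x),\hat f(y))\le L(x,y)$.

Let $O$ be a finite forward invariant set of centers which contains all periodic centers and meets each $Y_j$. Put $L(x)=\min_{o\in O}L(o,x)$, so that $L\circ\hat f\le L$. Since $v_j$ is not a cut point, the arcs from $O$ to $v_j$ share a final segment $A_j$, which we take inside $Y_j\cup\{v_j\}$. Along $A_j$ the function $L$ tends to infinity, in jumps of size at most $2$. Between two successive jumps, $A_j$ passes through a center.

Fix a center $u_j^0\in A_j$ with $L(u_j^0)\ge3$, and choose $i_0$ with $\hat f^{i_0}(u_j^0)\in O$ for all $j$. For large $N$, choose a Fatou component $U_j$ whose center $u_j\in A_j$ satisfies $L(u_j)\in\{N,N+1\}$. For $x\in\overline{U_j}$ and $i\ge i_0$ we have
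\begin{equation}\label{eq:loss}
L(\hat f^i(x))\le L(u_j^0,x)\le L(u_j)-L(u_j^0)+1\le N-1 .
\end{equation}

The arc $A_j$ enters $U_j$ at one boundary point and leaves it at another. Choose a cut $\gamma_j$ through $U_j$ that avoids the entry point and separates it from $v_j$. Let $S_j$ be the side containing $v_j$. Each point of $\overline{S_j}\cap\K_f$ lies in $U_j$ or is reached from $O$ through $u_j$. So $L\ge N$ on this set, and \eqref{eq:loss} gives \eqref{eq:sector} for $i\ge i_0$.

As $N\to\infty$, the sets $\overline{U_j}$ and $\overline{S_j}\cap\K_f$ shrink to $v_j$. Since $f^i(v_j)\neq v_k$ for $i\ge1$, we obtain \eqref{eq:sector} also for $1\le i<i_0$ when $N$ is large.
\end{proof}

\section{Approximation by geometrically finite polynomials}\label{sec:perturb}
In this section we prove Theorem \ref{thm:B}. If $m=0$, then $f$ is geometrically finite and there is nothing to prove. So we assume $m\ge1$.

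Choose $n_*$ so that $\Gamma_{n_*}$ contains $\partial\V$ and the orbits of the non-wandering critical points. We also require the closed pieces of depth $n_*$ containing the $v_j$ to avoid the finitely many points that wandering critical points visit before reaching a free value.

\subsection{A slice of the parameter space}
\begin{lem}\label{lem:slice}
There is an analytic subset $\N\ni f$ of a neighborhood of $f$ in $\mathcal P_d$, of dimension at least $m$ at each of its points, on which the following hold.
\begin{enumerate}
\item The critical points continue holomorphically, with the same local degrees. The free values continue as critical values $v_j(g)$, and each relation $f^t(c)=v_j$ with $c$ critical persists.
\item The non-repelling cycles persist, with the same multipliers and multiplicities.
\item There is a holomorphic motion $\eta_g$ of $\Gamma_{n_*}$ with $g\circ\eta_g=\eta_g\circ f$. It is conformal in the interior, is given by B\"ottcher coordinates in the basin of infinity, and sends each non-wandering critical point to its continuation.
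\end{enumerate}
\end{lem}
\begin{proof}
Let $f$ have $s$ distinct critical points. The nearby polynomials with the same local degrees form a manifold of dimension $s$. For each $j$ we set aside one critical point with value $v_j$. We impose one equation for each of the other $s-m$ critical points.
\begin{itemize}
\item For an attracting cycle of non-zero multiplier, we fix the multiplier. We charge this equation to one critical point with infinite orbit in the basin, and use its orbit to normalize the linearizing coordinate.
\item For a superattracting cycle, we require each of its critical points to stay on the cycle.
\item For a parabolic cycle with $\kappa$ cycles of petals, $\kappa$ equations preserve the multiplier and the multiplicity. We charge them to one critical point in the basin of each cycle of petals, and use its orbit to normalize the Fatou coordinate. Once the multiplicity is fixed, the parabolic points, petals and Fatou coordinates depend holomorphically on the parameter.
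\item For every other critical point in the Fatou set, we fix the linearizing, B\"ottcher or Fatou coordinate of a late point of its orbit.
\item For every other critical point in $\J_f$, we preserve the relation by which it lands on a periodic point or on a free value.
\end{itemize}
These equations define $\N$, and (1) and (2) hold. If the orbit of one critical point passes through another, this persists too, because the local degrees are preserved.

The coordinates above give an equivariant holomorphic motion of a neighborhood of infinity, of small attracting disks, and of attracting petals. A periodic external or internal ray has a fundamental segment in a linearization domain or a repelling petal of its landing point. This segment moves holomorphically and stays in that domain, so the whole ray moves. We obtain the rest of $\Gamma_{n_*}$ by finitely many pullbacks. This is possible because the non-wandering critical values follow the motion, while the wandering ones stay off the graph.
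\end{proof}

Let $B$ be the intersection of $\N$ with a small closed ball about $f$. We take it so connected and small that, for $g\in B$, the $v_j(g)$ and the finitely many points mentioned before the lemma stay in the continuations of their pieces of depth $n_*$. We use the word wandering also for the continuations of the wandering critical points.

Let $\Sigma$ be a forward invariant set with $\Gamma_{n_*}\subset\Sigma\subset\Gamma_n$ for some $n$. A \emph{$\Sigma$-marking} of $g\in B$ is the restriction to $\Sigma$ of an orientation-preserving homeomorphism $\phi$ of $\C$ such that
$$
\phi=\eta_g\ \text{ on }\Gamma_{n_*},\qquad g\circ\phi=\phi\circ f\ \text{ on }\Sigma .
$$
If $P$ is a complementary component of $\Sigma$, then $\phi(P)$ depends only on the marking.

\begin{prop}[Rigidity]\label{prop:rigid}
Let $g\in B$. If a map $\phi$ on $\bigcup_n\Gamma_n$ restricts to a $\Gamma_n$-marking of $g$ for every $n\ge n_*$, then $g=f$.
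\end{prop}
\begin{proof}
Counting preimages gives $\phi(\Gamma_n)=g^{-n}(\eta_g(\Gamma_0))$. So $\phi$ induces a bijection between the pieces of $f$ and those of $g$, which respects the dynamics and the degrees. In particular, corresponding wandering critical points lie in corresponding nests. Let $\tilde F:\tilde\U\to\tilde\V$ be the return map of $g$ corresponding to $F:\U\to\V$. It is non-renormalizable, and it satisfies (B1) and (B2) for the same reasons as $F$.

Join $f$ to $g$ by a chain of holomorphic disks in $\N$. By S\l odkowski's theorem, $\eta_g$ extends to a quasiconformal map $H_0$ of $\C$. Define $H_{k+1}$ to be $H_0$ on $\Gamma_{n_*}\cup\V$. On a piece $P$ of depth $n_*$ outside $\V$, define it to be the lift of $H_k$ by the conformal maps $f|_P$ and $g|_{H_0(P)}$. These maps are uniformly quasiconformal, and they stabilize on the Fatou set. So they converge to a quasiconformal map $H$ with $g\circ H=H\circ f$ outside $\V$.

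Let $E$ be the closed set of points whose orbits never enter $\V$. The components of $\C\setminus E$ are the domains of the first landing map to $\V$. A piece whose iterates stay outside $\V$ is determined by its itinerary. Hence $H$ sends each landing domain, and each piece meeting $E$, to the corresponding one for $g$. As pieces shrink, $H$ sends each wandering critical value lying in $E$ to its continuation. By changing $H$ inside finitely many landing domains, we can arrange this for the other wandering critical values too.

Lift the modified map on $\V$ by $f$ and $g$, and use $H$ outside $\V$. The result $H'$ is quasiconformal and maps $\U$ to $\tilde\U$. It conjugates $F$ to $\tilde F$ on the boundaries of the components of $\U$, and it agrees with $\phi$ there. Moreover $g\circ H'=H\circ f$ on $\V\setminus\U$. The correspondence of nests given by $\phi$ shows that $F$ and $\tilde F$ are combinatorially equivalent with respect to $H'$.

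Theorem \ref{thm:box}(3) gives a quasiconformal conjugacy from $F$ to $\tilde F$ that equals $H'$ on $\V\setminus\U$. Extend it to the landing domains by conformal pullback, and to $E$ by $H$. By the Bers--Rickman gluing lemma, we get a quasiconformal conjugacy from $f$ to $g$ on $\C$.

This conjugacy equals $\eta_g$ on $\Gamma_0$, so it is conformal on the Fatou set. Its dilatation vanishes almost everywhere on $\J_f$, by Theorem \ref{thm:box}(2) and \eqref{eq:null}. So it is affine. It is tangent to the identity at infinity, and $f$ and $g$ are centered. Hence $g=f$.
\end{proof}

\subsection{A compact set of parameters}
Let $n\ge n_*$. Take sectors from Theorem \ref{thm:sector} so small that their closures are disjoint and the sets $\overline{S_j}\cap\K_f$ miss $\Gamma_n$. Choose $n'>n$ with $\gamma_j\subset\Gamma_{n'}$ for all $j$. Let $R_j$ be the part of $S_j$ of potential less than $d^{-n'}$, and put
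$$
\Sigma=\Gamma_n\ \cup\ \{\text{potential}\ge d^{-n'}\}\ \cup\ \bigcup_{j}\bigcup_{i\ge0}f^i(\gamma_j).
$$
This is a connected forward invariant subset of $\Gamma_{n'}$, and a finite union of closed disks and arcs. Each $R_j$ is a Jordan domain and a component of $\C\setminus\Sigma$. By \eqref{eq:sector},
\begin{equation}\label{eq:strict}
\overline{R_j}\cap\big(f(\Sigma)\cup\Gamma_n\big)=\emptyset .
\end{equation}

Let $\W(\Sigma)$ be the set of pairs $(g,\phi)$, where $g\in B$ and $\phi$ is a $\Sigma$-marking of $g$, such that
$$
v_j(g)\in\phi(\overline{R_j})\qquad(j=1,\dots,m).
$$
We give it the topology of uniform convergence on the sphere. It contains $(f,\mathrm{id})$.

If $(g,\phi)\in\W(\Sigma)$, then by \eqref{eq:strict} the set $\phi(\Sigma)$ contains no wandering critical point. The other critical points follow the motion $\eta$. So finitely many pullbacks extend $\phi$ to markings $\phi_{g'}$ that depend holomorphically on $g'\in\N$ near $g$. We call this the \emph{continuation} of $\phi$.

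\begin{lem}\label{lem:compact}
The space $\W(\Sigma)$ is compact.
\end{lem}
\begin{proof}
Let $(g_k,\phi_k)\in\W(\Sigma)$ with $g_k\to g$. We have $g_k^{n'}\circ\phi_k=\eta_{g_k}\circ f^{n'}$, and $\Sigma$ is locally connected. So the $\phi_k$ are equicontinuous, and we may assume that $\phi_k\to\phi$ uniformly.

We claim that
\begin{equation}\label{eq:collide}
\phi(x)=\phi(x'),\ x\neq x'\quad\Longrightarrow\quad \phi(f^t(x))=v_l(g)\ \text{ for some } t\ge1\text{ and some } l .
\end{equation}
Suppose that the conclusion fails, so that the orbit of $\phi(x)$ contains no wandering critical point. Since $\eta_g$ is injective, $f^{n'}(x)=f^{n'}(x')$. If the orbit of $\phi(x)$ meets a non-wandering critical point, then from there on it follows $\eta_g$, and that critical orbit persists for $g_k$ with the same local degrees. In either case $\eta_{g_k}(f^{n'}(x))$ has only one preimage under $g_k^{n'}$ near $\phi(x)$. So $\phi_k(x)=\phi_k(x')$ for large $k$, which is absurd.

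Now suppose that $v_j(g)=\phi(y)$ for some $j$ and some $y\in f(\Sigma)$. Among all such pairs, choose one for which $y$ enters $\Gamma_{n_*}$ in the least time. This time is positive, by the choice of $B$. By \eqref{eq:strict}, the curve $\phi_k(\partial R_j)$ separates $\phi_k(y)$ from $v_j(g_k)$, or contains the latter. Both points converge to $\phi(y)$. So $\phi(y)=\phi(y')$ for some $y'\in\partial R_j$, and $y'\neq y$. Then \eqref{eq:collide} contradicts the choice of $y$.

Hence no $v_j(g)$ lies in $\phi(f(\Sigma))$, and by \eqref{eq:collide} the map $\phi$ is injective. It is a uniform limit of markings, so it preserves the cyclic orders at the vertices of $\Sigma$ and extends to an orientation-preserving homeomorphism. The conditions on the $v_j(g)$ pass to the limit.
\end{proof}

\begin{lem}\label{lem:near}
The set $\Sigma$ can be chosen so that the projection of $\W(\Sigma)$ to $B$ lies in any given neighborhood of $f$.
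\end{lem}
\begin{proof}
Construct $\Sigma_1\subset\Sigma_2\subset\cdots$, each time taking $n$ larger than the previous $n'$. Restriction maps $\W(\Sigma_{i+1})$ to $\W(\Sigma_i)$. Suppose that each of these compact sets had an element outside a given open neighborhood of $f$. Then so would their inverse limit, contrary to Proposition \ref{prop:rigid}.
\end{proof}

From now on we fix such a $\Sigma$, with the projection inside the open ball, and write $\W=\W(\Sigma)$.

\subsection{Moving the free values}
\begin{lem}\label{lem:torus}
Let $\W'\subset\W$ be non-empty, open and closed. For every $\zeta\in\prod_j\partial R_j$ there is $(g,\phi)\in\W'$ with $v_j(g)=\phi(\zeta_j)$ for all $j$.
\end{lem}
\begin{proof}
Let $Z$ be the set of those $\zeta$ for which a solution exists. It is closed, by Lemma \ref{lem:compact}. The torus $\prod_j\partial R_j$ is connected, so it suffices to show that $Z$ is non-empty and open. We use the fact that the Euclidean norm $\|g\|$ on $\mathcal P_d$ has no local maximum on an analytic set of positive dimension.

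Let $(g,\phi)$ maximize $\|g\|$ on $\W'$. Suppose that some $v_j(g)$ lies in the open set $\phi(R_j)$. For each $k$ with $v_k(g)=\phi(\zeta_k)$ and $\zeta_k\in\partial R_k$, impose the equation $v_k(g')=\phi_{g'}(\zeta_k)$. There are at most $m-1$ equations, so they define an analytic set of positive dimension through $g$. Near $g$ this set gives elements of $\W'$, contrary to maximality. So every $v_j(g)$ lies on $\phi(\partial R_j)$, and $Z\neq\emptyset$.

Now let $\zeta\in Z$, and let $(g,\phi)$ maximize $\|g\|$ among the solutions for $\zeta$. By the same argument, $g$ is an isolated zero of the holomorphic map
$$
\Psi_\zeta(g')=\big(v_j(g')-\phi_{g'}(\zeta_j)\big)_{j=1}^m .
$$
So $\N$ has dimension exactly $m$ at $g$, and the zero has positive multiplicity. For $\zeta'$ near $\zeta$, the map $\Psi_{\zeta'}$ is uniformly close to $\Psi_\zeta$, and so it has a zero near $g$. Hence $Z$ is open.
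\end{proof}

Let $I_j$ be the closed arc of angles of the rays in $\overline{S_j}$. Call a periodic angle \emph{safe} if its orbit avoids every $I_j$. Markings preserve external angles, so the sector $\phi(S_j)$ has the same arc of angles.

\begin{lem}\label{lem:safe}
For $(g,\phi)\in\W$, a ray with a safe angle does not bifurcate, and it lands. Whether two such rays land together is locally constant on $\W$.
\end{lem}
\begin{proof}
The forward images of the ray stay outside the sets $\phi(\overline{S_j})$, so they miss the $v_j(g)$. Every escaping critical point is wandering, and is therefore mapped to some $v_j(g)$. So the ray does not bifurcate, and it lands at a repelling or parabolic periodic point. By \eqref{eq:strict} there are no periodic points on $\phi(\partial R_j)$. Hence the cycle of the landing point avoids every $\phi(\overline{R_j})$.

Suppose that this cycle is parabolic and is not the continuation of a parabolic cycle of $f$. Its immediate basin contains a critical point, which must be wandering. So some component of the immediate basin contains some $v_j(g)$. The curve $\phi(\partial R_j)$ consists of escaping points, of points in the basins of the continued cycles, and of finitely many preperiodic points. So the component does not meet it, and lies in $\phi(R_j)$. Then the cycle meets $\phi(\overline{R_j})$, a contradiction.

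Thus the landing point is repelling, or is parabolic with constant multiplier and multiplicity on $\N$. The stability of rays finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $w_j\in\partial R_j$ be the landing point of one of the rays of $\gamma_j$. Given finitely many pairs of safe angles, consider the elements of $\W$ at which each pair lands together exactly when it does for $f$. By Lemma \ref{lem:safe} this set is open and closed, and it contains $(f,\mathrm{id})$. Lemma \ref{lem:torus} and compactness now give $(g,\phi)\in\W$ such that
\begin{itemize}
\item $v_j(g)=\phi(w_j)$ for all $j$;
\item two rays with safe angles land together for $g$ if and only if they do for $f$.
\end{itemize}
The $w_j$ are preperiodic. So $g$ is geometrically finite and lies in $\mathcal C_d$. By Lemma \ref{lem:near}, it is as close to $f$ as we wish. It remains to show that the rays landing at periodic cut points of $g$ have safe angles.

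The open sectors $\phi(S_j)$ contain no post-critical point of $g$. Indeed, the orbits of the $v_k(g)$ and of the non-wandering critical points lie in $\phi(\Sigma)\cap\K_g$. The remaining post-critical points were excluded by the choice of $n_*$ and $B$.

Suppose that a ray with angle in $I_j$ lands at a periodic cut point $x$ of $g$. Then $x\in\phi(R_j)$, since $\phi(\partial R_j)$ has no periodic points. Two rays landing at $x$, of period $p$ say, bound a region $S\subset\phi(S_j)$. This region contains no post-critical point, so the branch of $g^{-p}$ fixing $x$ is univalent on $S$. The branch preserves both boundary rays, so it maps $S$ onto $S$. But near infinity it divides the angular width of $S$ by $d^p$. This contradiction completes the proof.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}
The geometrically finite case is contained in \cite{GZ}. We recall how it follows from \cite{LP}.

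\begin{lem}\label{lem:gf}
A geometrically finite polynomial $g\in\mathcal C_d$ with finitely many periodic cut points lies in $\Mol_d$.
\end{lem}
\begin{proof}
By \cite{Hai}, $g$ is a limit of sub-hyperbolic polynomials which are topologically conjugate to $g$ on their Julia sets. Each of them lies in a relative hyperbolic component \cite{McM}, and the center of that component has finitely many periodic cut points. By \cite[\S6.1]{LP}, the center has core entropy zero. By \cite[Theorem 1.1 and Corollary 1.4]{LP}, the component is one of those defining $\Mol_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Each of (1), (2) and (4) implies (3), by Theorem \ref{thm:many}. Assume (3). Theorem \ref{thm:count} gives (1) and (4). By Theorem \ref{thm:B} and Lemma \ref{lem:gf}, $f$ is a limit of polynomials in the closed set $\Mol_d$. This gives (2).
\end{proof}

\begin{lem}\label{lem:finren}
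A polynomial $f\in\mathcal C_d$ with finitely many periodic cut points is finitely renormalizable.
\end{lem}
\begin{proof}
Let $k$ exceed the periods of all periodic cut points and of all non-repelling cycles. Suppose that $Y$ is as in the definition of infinite renormalizability for this $k$. All periodic points in $Y$ have period greater than $k$, so they are repelling, and hence $Y\subset\J_f$. By Theorem \ref{thm:fix}, $Y$ contains a periodic point at which the rays are rotated. This is a periodic cut point, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Each of (1) and (2) implies (3), by Theorem \ref{thm:many}. The function $h$ vanishes on the components defining $\Mol_d$, so (2) implies (1) by the continuity of $h$ \cite[Theorem 1.1]{Gao}. It remains to choose $\epsilon_q$ so that (3) implies (2).

For $n\ge1$ and $1\le k\le d-1$, let $\mathcal A_{n,k}$ be the set of $f\in\mathcal C_d$ such that
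\begin{itemize}
\item $f$ has exactly $k$ irrationally indifferent cycles;
\item $f$ has at most $n$ periodic cut points, and the rays landing at them have period at most $n$;
\item every attracting cycle has a multiplier of modulus at most $1-1/n$;
\item $\dist(f,\Mol_d)\ge1/n$.
\end{itemize}
Let $E_{n,k}\subset\R^k/\Z^k$ be the closure of the set of vectors $\theta(f)$ with $f\in\mathcal A_{n,k}$, taken in all orders. We claim that $E_{n,k}$ contains no rational point.

Suppose that $f_i\in\mathcal A_{n,k}$ converge to $f$, and that $\theta(f_i)$ converges to a rational point. Then $f\in\mathcal C_d\setminus\Mol_d$. By the stability of rays, $f$ has at most $n$ repelling periodic cut points. So it has finitely many periodic cut points.

Suppose that $f$ has an irrationally indifferent cycle, of period $p$ and multiplier $\mu$. It is the limit of cycles of $f_i$ of period $p$, with multipliers $\mu_i\to\mu$. For large $i$ these cycles are not attracting, by the third condition. They are not irrationally indifferent, because $\theta(f_i)$ has a rational limit. So they are repelling or parabolic, and their combinatorial rotation numbers have denominators at most $n$. Passing to a subsequence, we may assume that this rotation number is a constant $r/s$.

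In the parabolic case $\mu_i=e^{2\pi\sqrt{-1}\,r/s}$. In the repelling case we use the Pommerenke--Levin--Yoccoz inequality \cite{Hub}. It says that a branch of $\log\mu_i$ lies in the closed disk of radius $p\log d$ in the right half-plane that is tangent to the imaginary axis at $2\pi\sqrt{-1}\,r/s$. Since $|\mu|=1$, in both cases $\mu=e^{2\pi\sqrt{-1}\,r/s}$, which is impossible.

So $f$ has no irrationally indifferent cycle. By Lemma \ref{lem:finren} it is tame, and by Theorem \ref{thm:A} it lies in $\Mol_d$. This contradiction proves the claim.

The sets $E_{n,k}$ are compact. So we can choose $\epsilon_q>0$ smaller than the distance from $\frac1q\Z^k$ to $E_{n,k}$, for all $n\le q$ and all $k\le d-1$. Let $f$ satisfy (3) and \eqref{eq:liouville}. If $f\notin\Mol_d$, then $f\in\mathcal A_{n,k}$ for some $n$, and so $\theta(f)\in E_{n,k}$. This contradicts \eqref{eq:liouville} for $q\ge n$.
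\end{proof}

\end{document}
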